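# A short proof of the Balkanova–Frolenkov bound for the spectral exponential sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bounds of Balkanova and Frolenkov for $\sum_{t_j\le T}X^{it_j}$ on the modular surface, in a stronger form. One application of the Selberg trace formula writes the sum, up to $O(T\log T)$, as the value at $s=1$ of a finite combination of Zagier $L$-series. For $T\ge X^{1/2}$ we bound this value trivially. For $T\le X^{1/2}$ we apply Hadamard's three-lines theorem. No main term has to be computed, and there is no parameter to optimise.

## 1. Introduction

Let $\frac14+t_j^2$, with $t_j>0$, be the nonzero Laplace eigenvalues of $\mathrm{PSL}_2(\mathbb Z)\backslash\mathbb H$, counted with multiplicity. Put
$$S(T,X)=\sum_{t_j\le T}X^{it_j}.$$
Fix $\theta>0$ and $A\ge0$ such that
$$L(\tfrac12+it,\chi_D)\ll D^{\theta}(1+|t|)^A \tag{1}$$
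for all fundamental discriminants $D>1$ and all real $t$. Any $\theta>1/6$ is allowed, by Conrey and Iwaniec [CI] (see also [PY]). Implied constants depend at most on $\theta$, $A$ and the constant in (1).

**Theorem.** *Let $X,T\ge2$.*

*(a) If $T\ge X^{1/2}$, then $S(T,X)\ll T\log^2T$, with an absolute implied constant.*

*(b) If $T\le X^{1/2}$, then $S(T,X)\ll X^{1/4+\theta/2}\,T^{1/2}\log^{5/2}T$.*

The main theorem of Balkanova and Frolenkov [BF1, Theorem 1.1] states that, for $X>5$,
$$S(T,X)\ll\max\big(X^{1/4+\theta/2}T^{1/2},\,X^{\theta/2}T\big)\log^3T, \tag{2}$$
$$S(T,X)\ll T\log^2T\qquad\text{if }\ T>X^{1/2+7\theta/6}/\kappa(X). \tag{3}$$
Here $\kappa(X)\le\frac12$ is the distance from $X^{1/2}+X^{-1/2}$ to the nearest integer. Parts (a) and (b) together imply (2), and part (a) implies (3).

### Previous work

The first nontrivial bounds were $TX^{11/48+\varepsilon}$, due to Iwaniec [I1], and $T^{5/4}X^{1/8}\log^2T$, due to Luo and Sarnak [LS]. Petridis and Risager [PR] conjectured the bound $T(TX)^\varepsilon$. In the appendix to [PR], Laaksonen proved this for fixed $X$ using the Selberg trace formula (see also [K]).

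The proof of (2) and (3) in [BF1] uses the Kuznetsov formula, an exact formula for a moment of symmetric square $L$-functions, and estimates for hypergeometric functions. A second argument [BF2], also based on the Kuznetsov formula, gives the analogue of (2) for $\sum t_jX^{it_j}$.

The simplest earlier proof known to us is that of Acosta Reche [AR, Theorem 1.8 and Remark 1.11]. It applies to all congruence subgroups. It covers the range $T\le X^{1/2}$, with $(XT)^\varepsilon$ in place of the logarithms. He reduces to the smoothed sum $\sum X^{it_j}e^{-t_j/T}$, applies the Selberg trace formula, and adapts the argument of Soundararajan and Young [SY, §5]. That argument, which builds on Bykovskii [B], approximates each $L$-value by a smoothed Dirichlet series of adjustable length. It then evaluates the average of these series asymptotically and optimises the length.

### What is new

Like [AR], we use the Selberg trace formula rather than the Kuznetsov formula. Like all the proofs of (2) above, we use (1) and Weil's bound. The simplifications are the following.

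1. **No unsmoothing step.** We apply the trace formula once, to a test function that already cuts off the spectrum at $T$ within distance $O(1)$. The hyperbolic term is then a finite sum.
2. **No main terms.** The eigenvalues with $t_j\le\sqrt T$ contribute only $O(T)$, so we start the spectral window at $\sqrt T$. The constant eigenfunction and the zero frequency on the arithmetic side are then negligible separately. Neither has to be evaluated.
3. **No approximation of $L$-values.** The three-lines theorem replaces the truncation, the contour shifts and the optimisation. The bound $X^{1/4+\theta/2}T^{1/2}$ is the geometric mean of $X^{1/2+\theta}$ on $\Re s=\frac12$ and $T$ on $\Re s=\frac32$.
4. **No dependence on $\kappa(X)$.** The bound (3) follows from the triangle inequality.

Part (a) also gives the Petridis–Risager conjecture unconditionally for all $T\ge X^{1/2}$. In [BF1] this full range required the Lindelöf hypothesis.

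## 2. Classical facts

We use the three-lines theorem [R, Theorem 12.8] and the four facts below. As usual, $e(x)=e^{2\pi ix}$, $\tau$ is the divisor function and $\Lambda$ is the von Mangoldt function.

**Weyl's law** [I2, Chapter 11]. For $Y\ge2$,
$$\#\{j:t_j\le Y\}=Y^2/12+O(Y\log Y). \tag{4}$$

**The Selberg trace formula** ([H, Chapter 11], [I2, Theorem 10.2]). Let $g\in C_c^\infty(\mathbb R)$ be even, and let $h(t)=\int_{\mathbb R}g(u)e^{itu}\,du$. Then
$$
\begin{aligned}
h(i/2)+\sum_j h(t_j)={}&\sum_{\{P\}}\frac{\log NP_0}{NP^{1/2}-NP^{-1/2}}\,g(\log NP)-\frac1{12}\int_{\mathbb R}\frac{g'(u)}{\sinh(u/2)}\,du\\
&+2\sum_{m\ge1}\frac{\Lambda(m)}m\,g(2\log m)+\int_{\mathbb R}h(t)R(t)\,dt .
\end{aligned}\tag{5}
$$
Here $\{P\}$ runs over the hyperbolic conjugacy classes, $NP$ is the norm, and $P_0$ is the primitive element of which $P$ is a power. The first integral is the identity term, often written as $\frac1{12}\int t\,h(t)\tanh(\pi t)\,dt$. Finally,
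$$R(t)=\frac1{8\cosh\pi t}+\frac{\cosh(\pi t/3)}{3\sqrt3\cosh\pi t}+\frac{\log2\pi}{2\pi}-\frac1\pi\frac{\Gamma'}{\Gamma}(1+2it).$$
We need only the bound $R(t)\ll\log(2+|t|)$.

**The class number formula.** For $n\ge3$ write $n^2-4=\delta=D\ell^2$, with $D$ a fundamental discriminant. Since $\delta$ is not a square, $D>1$. Zagier's $L$-series is the entire function
$$\mathscr L_\delta(s)=\sum_{c\mid\ell}c^{1-2s}L(s,\chi_{\delta/c^2}), \tag{6}$$
where $\chi_d$ is the character modulo $d$ induced by $\chi_D$. For $\Re s>1$ it satisfies ([Z, Proposition 3], [SY, Lemma 2.1])
$$\mathscr L_\delta(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\rho_q(\delta)}{q^s},\qquad \rho_q(\delta)=\#\{x \bmod 2q: x^2\equiv\delta \ (\mathrm{mod}\ 4q)\}. \tag{7}$$
Dirichlet's class number formula, in the form given by Kuznetsov and Bykovskii [SY, Proposition 2.2], states that
$$\sum_{\{P\}:\ \operatorname{tr}P=n}\frac{\log NP_0}{NP^{1/2}-NP^{-1/2}}=2\mathscr L_{n^2-4}(1), \tag{8}$$
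where $\operatorname{tr}P=NP^{1/2}+NP^{-1/2}$.

**Weil's bound** [IK, Corollary 11.12]. We have
$$K(m;q):=\sum_{y\in(\mathbb Z/q\mathbb Z)^\times}e\Big(\frac{m(y+\bar y)}q\Big),\qquad |K(m;q)|\le\tau(q)\,(m,q)^{1/2}q^{1/2}. \tag{9}$$

## 3. From eigenvalues to $L$-values

If $X>T^6$, we are in case (b), and (4) gives $S(T,X)\ll T^2\le X^{1/4}T^{1/2}$. So from now on we assume
$$2\le X\le T^6 .$$

**Proposition.** *There are complex numbers $(a_n)_{n\in\mathbb Z}$, vanishing unless $3\le n\le3X^{1/2}$, such that*
$$\sum_n|a_n|\ll(X^{1/2}+T)\log T,\qquad V:=\Big|\sum_na_n\Big|+\sum_n|a_{n+1}-a_n|\ll T\log T, \tag{10}$$
*and such that the entire function $F(s)=\sum_na_n\mathscr L_{n^2-4}(s)$ satisfies*
$$S(T,X)=2F(1)+O(T\log T). \tag{11}$$

*Proof.* **The test function.** Fix $\omega\in C_c^\infty(-\frac12,\frac12)$ with $\omega(0)=1$, and let $\phi(z)=\frac1{2\pi}\int\omega(v)e^{izv}\,dv$. Then $\int_{\mathbb R}\phi=1$, and $\phi(z)\ll(1+|z|)^{-7}$ for $|\Im z|\le\frac12$. Put
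$$G(v)=\frac{\omega(v)}{2\pi}\int_{\sqrt T}^Te^{-irv}\,dr,\qquad w(z)=\int_{\mathbb R}G(v)e^{izv}\,dv=\int_{\sqrt T}^T\phi(z-r)\,dr .$$
We apply (5) to the pair
$$g(u)=G(u-\log X)+G(-u-\log X),\qquad h(t)=X^{it}w(t)+X^{-it}w(-t).$$
On the support of $g$ we have $|u|\ge\log2-\frac12>0$.

For $k=0,1$, the trivial bound and integration by parts give $\int_{\sqrt T}^Tr^ke^{-irv}\,dr\ll T^k\min(T,|v|^{-1})$. Hence
$$\|G\|_\infty\ll T,\qquad\|G\|_1\ll\log T,\qquad\|G'\|_1\ll T\log T. \tag{12}$$
Because the window starts at $\sqrt T$, we also have
$$w(\pm i/2)\ll\int_{\sqrt T}^\infty r^{-7}\,dr\ll T^{-3}\le X^{-1/2}. \tag{13}$$

**The spectral side.** By (13), $h(i/2)\ll1$. For $t>0$, the two properties of $\phi$ give
$$h(t)=X^{it}\,\mathbf 1_{(\sqrt T,\,T]}(t)+O\big((1+|t-\sqrt T|)^{-6}+(1+|t-T|)^{-6}\big).$$
Let $Y\in\{\sqrt T,T\}$ and $m\ge0$. By (4), the number of $j$ with $m\le|t_j-Y|<m+1$ is $O((T+m)\log(T+m))$. So the error terms at the points $t_j$ add up to $O(T\log T)$. Only $O(T)$ of the $t_j$ are at most $\sqrt T$. Therefore the left side of (5) equals $S(T,X)+O(T\log T)$.

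**The non-hyperbolic terms.** Each of these is $O(T\log T)$:

- The identity term is $\ll\|G'\|_1$.
- In the sum over $m$ only $m\asymp X^{1/2}$ occur, so this sum is $\ll\|G\|_\infty\log X$.
- The last integral is $\ll\int_{\sqrt T}^T\int_{\mathbb R}|\phi(y)|\log(2+r+|y|)\,dy\,dr$.

**The hyperbolic term.** Define $f(2\cosh(u/2))=g(u)$ for $u\ge0$, and $f(x)=0$ for $x\le2$. Then $f$ is smooth and supported in $(2,3X^{1/2})$. Put $a_n=f(n)$. By (8), the hyperbolic term equals $2F(1)$. This proves (11).

To prove (10), substitute $x=2\cosh(u/2)$, so that $dx=\sinh(u/2)\,du$. By (12) and (13),
$$\|f\|_1\ll X^{1/2}\log T,\qquad\|f'\|_1=\|G'\|_1\ll T\log T,$$
$$\int_{\mathbb R}f=\tfrac12\big(X^{1/2}w(-i/2)-X^{-1/2}w(i/2)\big)\ll1 .$$
Both $|a_n-\int_n^{n+1}f|$ and $|a_{n+1}-a_n|$ are at most $\int_n^{n+1}|f'|$. Summing over $n$ gives (10). ∎

## 4. Proof of (a)

We first show that $\mathscr L_\delta(1)\ll\log\delta$. Let $c\mid\ell$ and $d=\delta/c^2$. Since $\chi_d$ is nonprincipal modulo $d$, partial summation gives
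$$|L(1,\chi_d)|\le1+\sum_{m\le d,\ (m,d)=1}\frac1m .$$
If $(m,d)=1$, then $(m,\ell/c)=1$, and so $(cm,\ell)=c$. Thus the product $cm\le\delta$ determines the pair $(c,m)$. By (6),
$$|\mathscr L_\delta(1)|\le\sum_{c\mid\ell}\frac1c+\sum_{k\le\delta}\frac1k\ll\log\delta .$$

In $F(1)$ only $\delta\le9X\le9T^6$ occur. So (10) and (11) give
$$S(T,X)\ll(X^{1/2}+T)\log^2T,$$
which proves (a). ∎

## 5. Proof of (b)

Let $T\le X^{1/2}$ and put $\eta=1/\log T$. We bound $F$ on two vertical lines.

**The line $\Re s=\frac12$.** Each of the $\tau(\ell)$ terms of (6) has modulus at most
$$|L(s,\chi_D)|\prod_{p\mid\ell}(1+p^{-1/2})\le\tau(\ell)\,|L(s,\chi_D)| .$$
Since $\tau(\ell)^2\ll\ell^{2\theta}$, the bound (1) gives $\mathscr L_\delta(\frac12+it)\ll\delta^\theta(1+|t|)^A$. This is our only use of (1). By (10),
$$F(\tfrac12+it)\ll(1+|t|)^AX^{1/2+\theta}\log T. \tag{14}$$

**The line $\Re s=\frac32+2\eta$.** As in [SY, Lemma 2.3], substitute $x=2y-n$ in the definition of $\rho_q(n^2-4)$. The congruence becomes $y^2-ny+1\equiv0\pmod q$, with $y$ taken modulo $q$. Equivalently, $y$ is a unit and $y+\bar y\equiv n \pmod q$. By orthogonality,
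$$\sum_na_n\rho_q(n^2-4)=\frac1q\sum_{-q/2<m\le q/2}K(m;q)\sum_na_ne(-mn/q).$$
For $m=0$ the inner sum has modulus at most $V$. For $m\ne0$, summation by parts bounds it by $V/|1-e(m/q)|\le Vq/(4|m|)$. Using $|K(0;q)|\le q$ and (9), we obtain
$$\sum_na_n\rho_q(n^2-4)\ll V\,\tau(q)\,q^{1/2}\sum_{1\le m\le q}\frac{(m,q)^{1/2}}m .$$

Insert this in (7). The factor $\zeta(2s)/\zeta(s)$ is bounded on our line, and $q^{-2\eta}\le(mq)^{-\eta}$ for $m\le q$. Hence
$$F(\tfrac32+2\eta+it)\ll V\sum_{m,q\ge1}\frac{\tau(q)(m,q)^{1/2}}{(mq)^{1+\eta}}\le V\zeta(\tfrac32)^2\zeta(1+\eta)^3\ll T\log^4T. \tag{15}$$
For the middle inequality, write $m=dm'$ and $q=dq'$ with $d=(m,q)$, and use $\tau(dq')\le\tau(d)\tau(q')$.

**Interpolation.** By partial summation, $L(s,\chi_d)\ll d|s|$ for $\Re s\ge\frac12$. So the entire function $e^{s^2}F(s)$ is bounded in the strip between our two lines. By (14) and (15), its modulus on the left and right edges is at most
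$$M_0=CX^{1/2+\theta}\log T\qquad\text{and}\qquad M_1=CT\log^4T$$
respectively. Here $C$ is a constant, taken large enough that $M_0,M_1\ge1$.

The point $s=1$ lies a fraction $\alpha=1/(2+4\eta)$ of the way across the strip, and $\frac12-\eta\le\alpha\le\frac12$. The three-lines theorem gives
$$|F(1)|\le M_0^{1-\alpha}M_1^{\alpha}\le M_0^{\eta}\,(M_0M_1)^{1/2}.$$
Since $X\le T^6$, we have $M_0^\eta\ll1$. Therefore
$$F(1)\ll X^{1/4+\theta/2}\,T^{1/2}\log^{5/2}T .$$
The error term in (11) obeys the same bound, because $T\le X^{1/4}T^{1/2}$. This proves (b). ∎
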